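\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ct}{\widetilde{c}}

\title{A short proof of the rates of convergence to the scaling profile
in a submonolayer deposition model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of da Costa, Pinto and
Sasportes on the rate at which solutions of a mean-field model of submonolayer
deposition approach their similarity profile. The large time behaviour of the
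monomer concentration, with its logarithmic correction, follows from two scalar
differential inequalities and a single integration. The concentration of
$j$-clusters is then written as the sum of two expected values, and one Taylor
expansion about the mean evaluates both. Center manifold theory, Stirling's
formula and Laplace's method are not needed. The argument also gives remainder
estimates, locally uniform in the similarity variable, and identifies the
constant in the term that remembers the initial condition.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the early stages of the growth of a thin film, particles land on a surface,
move on it, and gather into well separated islands. A simple mean-field
description assumes that monomers arrive at a constant rate $\alpha>0$, that an
island is born when $n\geq2$ monomers meet, and that islands grow by capturing
one monomer at a time, at a rate independent of their size. The concentrations
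$c_1(t)$ of monomers and $c_j(t)$ of clusters of size $j\geq n$ then obey
\begin{equation}\label{system}
\left\{
\begin{aligned}
\dot c_1&=\alpha-nc_1^n-c_1\sum_{j=n}^{\infty}c_j,\\
\dot c_n&=c_1^n-c_1c_n,\\
\dot c_j&=c_1c_{j-1}-c_1c_j,\qquad j\geq n+1.
\end{aligned}
\right.
\end{equation}

The large time behaviour of \eqref{system} is best described on the time scale
$\tau(t):=\int_0^tc_1(s)\,ds$. Write
\[
\ct_j(\tau):=c_j(t(\tau)),\qquad \eta:=\frac{j}{\tau},\qquad a:=\frac{n-1}{n}.
\]
Da Costa, van Roessel and Wattis \cite{crw}, for $n=2$, and Costin, Grinfeld,
O'Neill and Park \cite{costin}, for general $n$, proved that when
$j,\tau\to\infty$ with $\eta\neq1$ fixed, $(n\tau/\alpha)^a\,\ct_j(\tau)$ tends to
\[
\Phi_1(\eta):=\begin{cases}(1-\eta)^{-a},&0<\eta<1,\\ 0,&\eta>1.\end{cases}
\]
The speed of this convergence was found by da Costa, Pinto and Sasportes for
initial data such that
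\begin{equation}\label{H}
\rho_1\leq j^{\mu}c_j(0)\leq\rho_2\quad\text{for all $j\geq n$,}
\qquad\text{with $\rho_1,\rho_2>0$ and $\mu>1$.}
\end{equation}

\begin{theorem}[\cite{cps}]\label{thm:cps}
Let $(c_j)$ be a non-negative solution of \eqref{system} satisfying \eqref{H}.
As $j,\tau\to\infty$ with $\eta\neq1$ fixed,
\[
\left|\Bigl(\frac{n\tau}{\alpha}\Bigr)^{a}\ct_j(\tau)-\Phi_1(\eta)\right|\sim
\begin{cases}
(n-1)\Bigl(1-\dfrac1n\Bigr)(1-\eta)^{-a}\,
\dfrac{\log((1-\eta)\tau)}{(1-\eta)\tau},&0<\eta<1,\\[3mm]
\Bigl(\dfrac n\alpha\Bigr)^{a}\,\cO(1)\,\eta^{-\mu}\tau^{a-\mu},&\eta>1,
\end{cases}
\]
where the factor $\cO(1)$ is also bounded away from zero.
\end{theorem}

Thus the exponent $\mu$, which is absent from the profile, can be read off from
the rate. The proof in \cite{cps}, the only one known to us, expands a center
manifold in two successive passes and transfers the resulting asymptotics
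through three time scales. It then treats four integrals by means of Stirling's
formula and Laplace's method, and estimates the contribution of the initial data
by a separate argument. Several of its steps are taken from \cite{crw,costin}.
Later work relies on the same tools: the study of the critical direction
$\eta=1$ in \cite{cps2} starts from the monomer expansion of \cite{cps}, and
\cite{ags} applies center manifold theory to a variant of the model with
fragmentation.

Our aim is to prove Theorem~\ref{thm:cps} directly from \eqref{system}, using
only calculus and Markov's inequality. We obtain it in the following more
precise form.

\begin{theorem}\label{thm:main}
Let $(c_j)$ be a non-negative solution of \eqref{system} satisfying \eqref{H}.
As $\tau\to\infty$, uniformly for $\eta=j/\tau$ in compact subsets of
$(0,\infty)\setminus\{1\}$,
\begin{align}
\Bigl(\frac{n\tau}{\alpha}\Bigr)^{a}\ct_j(\tau)
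&=(1-\eta)^{-a}\left(1+(n-1)\,a\,\frac{\log\tau}{(1-\eta)\tau}
+\cO(\tau^{-1})\right),&&0<\eta<1,\label{below}\\
\Bigl(\frac{n\tau}{\alpha}\Bigr)^{a}\ct_j(\tau)
&=\Bigl(\frac n\alpha\Bigr)^{a}(\eta-1)^{-\mu}\tau^{a-\mu}
\bigl(R_j(\tau)+\cO(\tau^{-1})\bigr),&&\eta>1,\label{above}
\end{align}
where $\rho_1\leq R_j(\tau)\leq\rho_2$.
\end{theorem}

This contains Theorem~\ref{thm:cps}. Indeed,
$\log((1-\eta)\tau)=\log\tau+\cO(1)$ for $\eta<1$, while for $\eta>1$ the factor
$\cO(1)$ in that theorem can be taken equal to
$(\eta/(\eta-1))^{\mu}R_j(\tau)$.\footnote{Starting the integral that defines
$\tau$ at some $t_0\neq0$ changes $\tau$ by a constant and $\eta$ by
$\cO(\tau^{-1})$. Because of the uniformity in $\eta$, \eqref{below} and
\eqref{above} are unaffected.}

The decoupling of the system and the representation formula in
Section~\ref{sec:prelim} are due to \cite{crw,costin}, and are rederived here for
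completeness. The quantity $\alpha-c_1\sum_{j\geq n}c_j$ used in
Section~\ref{sec:bulk} also comes from those works; for $n=2$ its analogue is
confined in \cite{crw} by means of invariant regions. Our proof departs from
\cite{cps} at two points. First, a crude bound on this quantity turns out to be
enough, because the part of it that we do not compute is the derivative of a
bounded function (Section~\ref{sec:monomer}). Second, the kernels in the
representation formula are probability distributions, and only their means and
concentration matter (Section~\ref{sec:rate}). Expanding an expected value about
the mean is a classical device, which goes back to Bernstein \cite{bernstein} and
Voronovskaya \cite{voronovskaya}; see \cite[Section~VII.1]{feller} for the Poisson
and gamma laws. Here it makes quantitative the heuristic picture of transport
along characteristics described in the introduction of \cite{crw}.

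\section{Preliminaries}\label{sec:prelim}

By a non-negative solution we mean a sequence of continuous functions
$c_j:[0,\infty)\to[0,\infty)$ satisfying the integrated form of \eqref{system},
all the integrals being finite. We fix one such solution satisfying \eqref{H}.
Constants implied by the symbol $\cO$ may depend on it, on $n$ and $\alpha$, and
on the compact set in which $\eta$ varies.

The system splits into a planar part and a linear part. To obtain the first, put
$x:=c_1$ and $y:=\sum_{j\geq n}c_j$, and note that $y(0)<\infty$ because $\mu>1$.
Adding the equations for $c_n,\dots,c_J$ gives
\[
\sum_{j=n}^{J}c_j(t)=\sum_{j=n}^{J}c_j(0)+\int_0^tx^n\,ds-\int_0^txc_J\,ds.
\]
The last integral tends to $0$ as $J\to\infty$, since it is the general term of a
series with finite sum $\int_0^txy\,ds$. Hence $x$ and $y$ are continuously
differentiable, and
\begin{equation}\label{xy}
\dot x=\alpha-nx^n-xy,\qquad \dot y=x^n.
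\end{equation}

\begin{lemma}\label{lem:basic}
The function $x$ is bounded, and positive for $t>0$. Moreover, $y(t)\to\infty$
and $\tau(t)\to\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
At a zero of the non-negative function $x$ we have $\dot x=\alpha>0$, so there is
no zero with $t>0$. From $\dot x\leq\alpha-nx^n$ we get
$x\leq M:=\max\{x(0),(\alpha/n)^{1/n}\}$. If the increasing function $y$ had an
upper bound $Y$, then $\dot x\geq\alpha-(nM^{n-1}+Y)x$ would give
$\liminf_{t\to\infty}x>0$, and $\dot y=x^n$ would make $y$ unbounded. So
$y\to\infty$. Finally, $y(t)-y(0)\leq M^{n-1}\tau(t)$.
\end{proof}

It follows that $t\mapsto\tau$ is an increasing bijection of $[0,\infty)$. With a
prime denoting $d/d\tau$, the cluster equations become, for $\tau>0$,
\[
\ct_n{}'=\ct_1^{\,n-1}-\ct_n,\qquad \ct_j{}'=\ct_{j-1}-\ct_j,\quad j\geq n+1.
\]
Let $\pi_\ell(s):=e^{-s}s^\ell/\ell!$. Since
$\int_0^\tau e^{-(\tau-s)}\pi_\ell(s)\,ds=\pi_{\ell+1}(\tau)$, variation of
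constants and induction on $j$ yield
\begin{equation}\label{repr}
\ct_j(\tau)=\int_0^\tau\pi_{j-n}(s)\,\ct_1(\tau-s)^{n-1}\,ds
+\sum_{k=n}^{j}\pi_{j-k}(\tau)\,c_k(0),\qquad j\geq n.
\end{equation}

\section{An estimate for the monomer--bulk system}\label{sec:bulk}

At large times, the input of monomers is almost exactly balanced by their
capture. The following bound on the imbalance is all that we shall need.

\begin{proposition}\label{prop:balance}
The product $w:=xy$ satisfies $w=\alpha+\cO(y^{-n})$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic} there is a $T>0$ such that $x\leq ny$ and
$nx^n/y\leq y/2$ for $t\geq T$. We work on $[T,\infty)$. By \eqref{xy},
\[
\dot w=y(\alpha-w)-x^n(ny-x)\leq y(\alpha-w),
\]
and so $w\leq W:=\max\{\alpha,w(T)\}$. For $q:=y^n(\alpha-w)$ the same identity
gives
\[
\dot q=-\Bigl(y-\frac{nx^n}{y}\Bigr)q+w^n(ny-x).
\]
The coefficient of $-q$ is at least $y/2$, and the last term lies in
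$[0,nW^ny]$. Thus $\dot q>0$ when $q<0$, and $\dot q<0$ when $q>2nW^n$.
Therefore $q$ is bounded.
\end{proof}

\section{The monomer concentration on the modified time scale}\label{sec:monomer}

We now find the behaviour of $\ct_1$ without ever expanding anything in terms of
the original time $t$.

\begin{theorem}\label{thm:monomer}
As $\tau\to\infty$,
\begin{equation}\label{monomer}
\frac{\alpha}{n\,\ct_1(\tau)^{n}}=\tau-(n-1)\log\tau+\cO(1).
\end{equation}
\end{theorem}

\begin{proof}
Regard $x$, $y$ and $w$ as functions of $\tau$, so that \eqref{xy} reads
$xx'=\alpha-nx^n-w$ and $y'=x^{n-1}$. For $u:=y^n/(n\alpha^{n-1})$ we have
\begin{equation}\label{u}
u'=\Bigl(\frac w\alpha\Bigr)^{n-1},\qquad \frac{u'}{u}=\frac{nx^n}{w}.
\end{equation}
By Proposition~\ref{prop:balance}, $u'\to1$. Hence $u\sim\tau$ and
$u'/u=\cO(\tau^{-1})$, and the same proposition now says that
$w=\alpha+\cO(\tau^{-1})$. Consequently,
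\[
w-\alpha=-xx'-nx^n=-xx'-w\,\frac{u'}{u}=-xx'-\alpha\,\frac{u'}{u}+\cO(\tau^{-2}).
\]
On the other hand, the first identity in \eqref{u} gives
$u'=1+\frac{n-1}{\alpha}(w-\alpha)+\cO(\tau^{-2})$. Combining the two,
\[
\Bigl(u+(n-1)\log u+\frac{n-1}{2\alpha}\,x^2\Bigr)'=1+\cO(\tau^{-2}).
\]
Integrate, and recall that $x$ is bounded and $\log u=\log\tau+o(1)$. The result
is $u=\tau-(n-1)\log\tau+\cO(1)$. This proves \eqref{monomer}, because
$\alpha/(nx^n)=(\alpha/w)^nu=u+\cO(1)$.
\end{proof}

\section{Rate of approach to the similarity profile}\label{sec:rate}

This section contains the proof of Theorem~\ref{thm:main}. We first record two
immediate consequences of that theorem, both pointed out in \cite{cps}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(i)] on compact subsets of $(0,\infty)\setminus\{1\}$, the difference
$(n\tau/\alpha)^a\,\ct_j(\tau)-\Phi_1(\eta)$ is $\cO(\tau^{a-\mu})$ if
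$\mu<2-\frac1n$, and $\cO(\tau^{-1}\log\tau)$ if $\mu\geq2-\frac1n$;
\item[(ii)] along any direction $\eta>1$, the quotient
$-\log\ct_j(\tau)/\log\tau$ tends to $\mu$.
\end{enumerate}
\end{corollary}

Both terms of \eqref{repr}, on both sides of $\eta=1$, are handled by one lemma.

\begin{lemma}\label{lem:average}
Let $h:\R\to[0,\infty)$ be a bounded Borel function that vanishes on
$(-\infty,0)$ and satisfies, for some $p>0$ and $b\geq0$,
\[
h(s)=\bigl(s-b\log s+\cO(1)\bigr)^{-p}\quad\text{as }s\to\infty.
\]
Let $\xi$ vary in a compact subset of $\R\setminus\{0\}$, and let $Z$ be a real
random variable, depending on $\tau$ and $\xi$, such that
\begin{equation}\label{conc}
\E Z=\cO(1),\qquad \E\,e^{|Z|/\sqrt\tau}=\cO(1)
\end{equation}
as $\tau\to\infty$, uniformly in $\xi$. Then, uniformly in $\xi$,
\[
\E\,h(\xi\tau+Z)=
\begin{cases}
(\xi\tau-b\log\tau)^{-p}\bigl(1+\cO(\tau^{-1})\bigr),&\xi>0,\\[1mm]
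\cO\bigl(e^{-|\xi|\sqrt\tau/2}\bigr),&\xi<0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $X:=\xi\tau+Z$, and let $B$ be the event $\{|Z|>|\xi|\tau/2\}$. From
\eqref{conc}, the inequality $z^2\leq2e^{|z|}$ and Markov's inequality,
\begin{equation}\label{moments}
\E Z^2=\cO(\tau),\qquad \mathbb P(B)=\cO\bigl(e^{-|\xi|\sqrt\tau/2}\bigr).
\end{equation}
If $\xi<0$, then $h(X)=0$ outside $B$, and the claim follows since $h$ is bounded.

Let $\xi>0$ and $r:=\xi\tau-b\log\tau$. We claim that, for large $\tau$ and with a
non-random implied constant,
\begin{equation}\label{taylor}
r^ph(X)=1-\frac{pZ}{r}
+\cO\Bigl(\frac1\tau+\frac{Z^2}{\tau^2}+\tau^p\mathbf 1_B\Bigr).
\end{equation}
Outside $B$ we have $\xi\tau/2\leq X\leq3\xi\tau/2$, so
$\log X=\log\tau+\cO(1)$. Thus $r^ph(X)=(1+\delta)^{-p}$, where
$\delta=(Z+\cO(1))/r$ and $|\delta|\leq2/3$ for large $\tau$, and \eqref{taylor}
follows from $(1+\delta)^{-p}=1-p\delta+\cO(\delta^2)$. On $B$ it holds because
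$r^ph(X)-1=\cO(\tau^p)$ and $|Z|/r=\cO(Z^2/\tau^2)$. Taking expected values in
\eqref{taylor}, and using $\E Z=\cO(1)$ and \eqref{moments}, we obtain
$r^p\,\E h(X)=1+\cO(\tau^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a random variable with density $\pi_{j-n}$ on $(0,\infty)$, that is, a
gamma variable with mean $m:=j-n+1$. Let $N$ be a Poisson variable with mean
$\tau$, so that $\mathbb P(N=\ell)=\pi_\ell(\tau)$. Define
\[
f(s):=\Bigl(\frac n\alpha\Bigr)^{a}\ct_1(s)^{n-1}\quad(s\geq0),\qquad
g(k):=c_k(0)\quad(k=n,n+1,\dots),
\]
and set $f(s):=0$ for $s<0$ and $g(k):=0$ for integers $k<n$. Formula
\eqref{repr} then becomes
\begin{equation}\label{prob}
\Bigl(\frac{n\tau}{\alpha}\Bigr)^{a}\ct_j(\tau)
=\tau^a\,\E f(\tau-S)+\Bigl(\frac{n\tau}{\alpha}\Bigr)^{a}\,\E g(j-N).
\end{equation}

By Lemma~\ref{lem:basic} and Theorem~\ref{thm:monomer}, $f$ satisfies the
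hypotheses of Lemma~\ref{lem:average} with $p=a$ and $b=n-1$. So does
$h_\mu(s):=s^{-\mu}\mathbf 1_{[n,\infty)}(s)$, with $p=\mu$ and $b=0$. By
\eqref{H} we have $\rho_1h_\mu\leq g\leq\rho_2h_\mu$ on the integers, and hence
\[
\E g(j-N)=R_j(\tau)\,\E h_\mu(j-N)\quad\text{with}\quad
\rho_1\leq R_j(\tau)\leq\rho_2.
\]
Next, write
\[
\tau-S=(1-\eta)\tau+(j-S),\qquad j-N=(\eta-1)\tau+(\tau-N).
\]
The variables $j-S=(n-1)-(S-m)$ and $\tau-N$ have means $n-1$ and $0$, and for
$|\theta|<1$,
\[
\log\E\,e^{\theta(S-m)}=m\bigl(-\theta-\log(1-\theta)\bigr),\qquad
\log\E\,e^{\theta(N-\tau)}=\tau\bigl(e^\theta-1-\theta\bigr).
\]
Since $m\leq\eta\tau$, both expressions are $\cO(\tau\theta^2)=\cO(1)$ for
$\theta=\pm\tau^{-1/2}$. As $e^{|z|}\leq e^z+e^{-z}$, both $j-S$ and $\tau-N$
satisfy \eqref{conc}. Lemma~\ref{lem:average} therefore applies to the first term
of \eqref{prob} with $\xi=1-\eta$, and to the second with $\xi=\eta-1$.

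If $\eta<1$, the second term is smaller than any power of $1/\tau$, and the first
equals
\[
\Bigl(1-\eta-(n-1)\frac{\log\tau}{\tau}\Bigr)^{-a}\bigl(1+\cO(\tau^{-1})\bigr).
\]
Expanding the power, and noting that $(\tau^{-1}\log\tau)^2=\cO(\tau^{-1})$, we
get \eqref{below}.

If $\eta>1$, it is the first term that is smaller than any power of $1/\tau$, and
the second equals
\[
\Bigl(\frac{n\tau}{\alpha}\Bigr)^{a}R_j(\tau)\,\bigl((\eta-1)\tau\bigr)^{-\mu}
\bigl(1+\cO(\tau^{-1})\bigr).
\]
This gives \eqref{above}. Theorem~\ref{thm:main}, and with it
Theorem~\ref{thm:cps}, is proved.
\end{proof}

\begin{remark}
The case $\xi<0$ of Lemma~\ref{lem:average} uses only that $h$ is bounded and
vanishes on $(-\infty,0)$. Hence \eqref{below} holds for all summable
non-negative initial data, including purely monomeric ones.
\end{remark}

\end{document}
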